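\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\wt{\mathrm{wt}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}_2}
\def\ent{\mathrm{ent}}
\def\sgn{\mathop{\mathrm{sgn}}}

\title{On the proportion of ones and zeros of\\ Boolean functions with high correlation immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Vorob'ev proved that if an unbalanced Boolean function in $n$ variables has the largest possible order $2n/3-1$ of correlation immunity and its ones and zeros are in proportion $C:B$, then $3$ divides $CB$. We study how far restrictions of this kind extend. We strengthen their theorem to an exact formula for all triple correlations that contain an edge. The formula holds for every order $t\ge(2n-4)/3$, and this range is best possible.

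Our main result shows that all arithmetic restrictions disappear at an order that still exceeds $n/2$ by a linear term. There is an absolute constant $\gamma>0$ such that every dyadic $\rho\in(0,1/2)$ is, for all large $n$, the density of a Boolean function with correlation immunity at least $(1/2+\gamma\rho)n$. By the Friedman bound, this is optimal for every $\rho$, up to the value of $\gamma$. We also construct equitable $2$-partitions of the $n$-cube with any proportion $C:B$, where $B+C=2^k\ge16$ and $C<B\le 3C$, and with eigenvalue $-n/(4k-5)$. Which proportions occur at the order $2n/3-1$ itself remains open.

\smallskip\noindent
\textbf{Mathematics Subject Classifications:} 06E30, 05B15, 05B30
\end{abstract}

\section{Introduction}

The \emph{density} $\rho$ of a function $f:\{0,1\}^n\to\{0,1\}$ is the fraction of its ones. It is a \emph{dyadic} number, that is, its denominator is a power of $2$. The function is \emph{unbalanced} if $\rho\notin\{0,1/2,1\}$, and \emph{correlation immune of order $t$} if fixing any $t$ arguments does not change the density. Equivalently, the ones of $f$ form a simple orthogonal array of strength $t$.

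Three general restrictions on unbalanced functions are relevant here. The first is the bound of Friedman \cite{Fri}, see also \cite{Bie}: for $\rho<1/2$,
\begin{equation}\label{eq:fri}
\frac{t+1}{n}\le\frac1{2(1-\rho)}\le\frac12+\rho .
\end{equation}
The second is the bound $t\le 2n/3-1$ of Fon-Der-Flaass \cite{FDFb}, who also showed that the functions attaining it correspond to equitable partitions of the $n$-cube. The third is arithmetic. Krotov and Vorob'ev \cite{KV} proved that for $t=2n/3-1$ the number of edges joining a one and a zero is the same in all directions. They deduced that $3\mid CB$, where $C:B$ is the proportion of ones and zeros in lowest terms. Only the proportions $1:3$, $3:5$, $7:9$ are known to occur at this order \cite{FDF12}. The classification for $n=12$ was completed in \cite{Kro12}; for a recent account of the area, see \cite{Pot}.

Up to the order $n/2$, linear codes give every dyadic density. For $t\ge(1/2+\eta)n$ with a fixed $\eta>0$, the Plotkin bound limits the codimension of a linear array of strength $t$, so unions of its cosets have only finitely many densities. For a density with denominator $2^k$, the Hamming code gives $(t+1)/n=1/2+\Theta(2^{-k})$. The splitting construction of Fon-Der-Flaass \cite{FDFp}, developed in \cite{VF,BKMTV}, does better. However, to our knowledge, in all earlier general results the excess over $1/2$ decays exponentially in $k$. In particular, it seems to have been unknown whether infinitely many densities occur for even one $\eta>0$. We prove that the denominator affects the best possible excess by at most a constant factor.

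\begin{theorem}\label{th:main}
There is a constant $\gamma>0$ such that for every dyadic $\rho\in(0,1/2)$ and every $n\ge n_0(\rho)$, some Boolean function in $n$ variables has density $\rho$ and correlation immunity of order at least $(1/2+\gamma\rho)n$.
\end{theorem}

By \eqref{eq:fri}, the dependence on $\rho$ is optimal. At the order $(1/2+\gamma/4)n$, every dyadic density from $[1/4,1/2)$ occurs, so no analogue of the condition $3\mid CB$ holds there. The constant $\gamma$ that we obtain is very small, and we neither construct nor exclude a new quotient matrix on the bound $2n/3-1$.

Section~\ref{s:def} fixes the notation. In Section~\ref{s:nec}, we strengthen the theorem of Krotov and Vorob'ev (Theorem~\ref{th:triple}) and derive bounds on the autocorrelation and the Fourier coefficients of the extremal functions. In Section~\ref{s:eq}, we describe two rounding operations and construct equitable partitions for which the excess is of order $1/k$ (Theorem~\ref{th:eq}). Theorem~\ref{th:main} is proved in Section~\ref{s:main}, and Section~\ref{s:disc} discusses what is left open.

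\section{Definitions and basic facts}\label{s:def}

The \emph{$n$-cube} $Q_n$ is the graph on $\F^n$ in which $x$ is adjacent to $x+e_1,\ldots,x+e_n$, where the $e_i$ are the unit vectors. A partition $(C_0,C_1)$ of its vertices is \emph{equitable} with \emph{quotient matrix} $[[a,b],[c,d]]$ if each vertex of $C_0$ has $a$ neighbors in $C_0$ and $b$ in $C_1$, while each vertex of $C_1$ has $c$ and $d$, respectively. The nontrivial eigenvalue of this matrix is $n-b-c$.

We write $\E$ for the mean over the uniform distribution, $\|h\|$ for $\max|h|$, and $\ent$ for the binary entropy function. We use the estimate $\sum_{i\le\lambda N}\binom Ni\le 2^{\ent(\lambda)N}$, $\lambda\le1/2$.

Every real function on $Q_n$ has the Fourier expansion $h=\sum_u\widehat h(u)\chi_u$, where $\chi_u(x)=(-1)^{(u,x)}$. The \emph{relative weight} of the character $\chi_u$ is $\wt(u)/n$, where $\wt(u)$ is the number of ones in $u$. We say that $h$ has \emph{level at least $\lambda$} (\emph{exactly $\lambda$}) if all nonconstant characters in its expansion have relative weight at least $\lambda$ (exactly $\lambda$). The following facts are standard; for (i), see \cite{XM}.

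\begin{proposition}\label{p:basic}
\begin{itemize}
\item[\rm(i)] A Boolean function is correlation immune of order $t$ if and only if it has level at least $(t+1)/n$.
\item[\rm(ii)] The ones and the zeros of a nonconstant Boolean function of density $\rho$ and level exactly $\lambda$ form an equitable partition with $b=2\lambda n(1-\rho)$ and $c=2\lambda n\rho$.
\item[\rm(iii)] Replacing every variable by the sum of $m$ new variables preserves the distribution of values of a function and the relative weights of its characters.
\end{itemize}
\end{proposition}

By (iii), finitely many functions can always be assumed to be defined on the same cube.

\paragraph{Labelled cubes.} Let $\Omega$ be a finite set with the uniform probability measure $\mu$, and let $Y=\F^m$. Consider the cube with coordinates $x_{\omega,a}$, where $\omega\in\Omega$, $a\in Y$, and put
$$z_\omega=\sum_{a\in Y}x_{\omega,a}\in\F,\qquad y_\omega=\sum_{a\in Y}x_{\omega,a}\,a\in Y.$$
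The linear map $x\mapsto(z,y)$ is onto. So, a function of $(z,y)$ can be treated as a function on this cube, with the same distribution of values. Its characters have the form $\chi_T(z)\chi_v(y)$, where $T\subseteq\Omega$ and $v\in Y^\Omega$. Denote $Z(v)=\{\omega:v_\omega=0\}$. Among the coordinates $x_{\omega,a}$ with a given $\omega$, such a character involves one half if $\omega\notin Z(v)$, all if $\omega\in Z(v)\cap T$, and none otherwise. Hence its relative weight is
\begin{equation}\label{eq:wt}
\frac12+\frac{\mu(Z(v)\cap T)-\mu(Z(v)\setminus T)}2 .
\end{equation}

By a \emph{code} we mean a subspace $\mathcal K\subseteq Y^\Omega$. The \emph{$\mathcal K$-syndrome} of $y$ is the functional $v\mapsto(v,y)$ on $\mathcal K$; it is uniformly distributed. A set $A\subseteq Y^\Omega$ is \emph{$\mathcal K$-measurable} if membership in $A$ depends only on the $\mathcal K$-syndrome. In that case the indicator $1_A$ is a linear combination of the $\chi_v$, $v\in\mathcal K$.

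Whenever we construct a new code, we add a new direct summand to $Y$ and let the code take values in it. Then the syndromes of separately constructed codes are independent, and for words $v_1,v_2,\ldots$ from different codes,
\begin{equation}\label{eq:cap}
Z(v_1+v_2+\cdots)=Z(v_1)\cap Z(v_2)\cap\cdots .
\end{equation}

\section{A stronger necessary condition}\label{s:nec}

For a Boolean function $f$, denote $\pi(u)=\E[f(x)f(x+u)]$.

\begin{theorem}\label{th:triple}
Let $f$ be an unbalanced Boolean function of density $\rho=C/(B+C)$ that is correlation immune of order $t\ge(2n-4)/3$. Then for every direction $i$ and every $u\in\F^n$,
\begin{itemize}
\item[\rm(i)] $\pi(e_i)=\rho(4\rho-1)/3$; in particular, $3\mid CB$;
\item[\rm(ii)] $\displaystyle\E[f(x)f(x+e_i)f(x+u)]=\frac{4\rho-1}{2}\Big(\pi(u)+\pi(u+e_i)-\frac43\rho^2\Big)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $s(x)=f(x)+f(x+e_i)$ and $g=s-2\rho$. The characters of $g$ have weight at least $t+1$ and do not involve $x_i$. Three words of length $n-1$ with zero sum have total weight at most $2(n-1)<3(t+1)$. Therefore, as in \cite{FDFb},
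$$\E[g(x)^2g(x+u)]=0.$$
The function
$$f(x)f(x+e_i)=\frac{s(s-1)}2=\frac{g^2+(4\rho-1)g+2\rho(2\rho-1)}2$$
has period $e_i$. So, in the left side of (ii), we can replace $f(x+u)$ by $s(x+u)/2=\rho+g(x+u)/2$. Since $\E[g(x)g(x+u)]=2\pi(u)+2\pi(u+e_i)-4\rho^2$, the left side of (ii) equals
$$\rho\,\pi(e_i)+\frac{4\rho-1}2\big(\pi(u)+\pi(u+e_i)-2\rho^2\big).$$
For $u=0$ this expression equals $\pi(e_i)$, which gives $3(1-2\rho)\pi(e_i)=(1-2\rho)\rho(4\rho-1)$. This is the formula in (i), and substituting it back yields (ii). Finally, for coprime $B$ and $C$, the number $\pi(e_i)=C(3C-B)/(3(B+C)^2)$ is dyadic only if $3\mid CB$.
\end{proof}

\begin{remark}
For $t=2n/3-1$, claim (i) is the theorem of \cite{KV}; the case $3t=2n-4$ of (i) can also be reduced to it by adding a coordinate. The range cannot be enlarged: the Hamming code of length $7$ has $3t=2n-5$ and proportion $1:7$. The averages of triple correlations over all coordinate permutations are known to be determined by the quotient matrix \cite{KroI}. Claim (ii) holds for each $i$ and $u$ separately.
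\end{remark}

\begin{corollary}\label{c:four}
Let $t=2n/3-1$ and $1/4<\rho<1/2$. Then
\begin{itemize}
\item[\rm(i)] $\pi(u)+\pi(u+e_i)\ge4\rho^2/3$ for all $u$ and $i$; in particular, $\pi(e_i+e_j)\ge\rho/3$;
\item[\rm(ii)] $\widehat f(u)^2\le\rho(4\rho-1)/4$ for all $u\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The left side in Theorem~\ref{th:triple}(ii) is nonnegative. For the last inequality, take $u=e_j$.

(ii) By \cite{FDFb}, $f$ has level exactly $2/3$. Fix $u$ of weight $2n/3$. For a word $w$ of the same weight, the averages of $(-1)^{w_i}$ over $\{i:u_i=0\}$ and over $\{i:u_i=1\}$ can be written as $-1/3+2d_w$ and $-1/3-d_w$. Here $d_u=2/3$, and $\sum_{w\ne0}\widehat f(w)^2d_w=0$ by Theorem~\ref{th:triple}(i). Averaging $\pi(e_i+e_j)=\sum_w\widehat f(w)^2(-1)^{w_i+w_j}$ over the pairs with $u_i=0$, $u_j=1$, we get
$$\frac\rho3\le\rho^2+\frac{\rho(1-\rho)}9-2\sum_{w\ne0}\widehat f(w)^2d_w^2\le\rho^2+\frac{\rho(1-\rho)}9-\frac89\widehat f(u)^2 .\qedhere$$
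\end{proof}

\section{Equitable partitions with a given proportion}\label{s:eq}

Both of our constructions have two stages. First we find a bounded integer-valued function with a prescribed mean and level above $1/2$. Then we turn it into a Boolean function.

\subsection{Rounding}

The next lemma extends the splitting of faces by a parity check, used in \cite{FDFp,FDF12}, to unequal parts.

\begin{lemma}\label{l:round}
Let $\emptyset\ne I\subsetneq\Omega$, and let $\varphi(z)$ be a dyadic-valued combination of characters $\chi_T$ with $T\supseteq I$. Let $\mathcal K$ be a code whose words vanish on $I$, and let $A$ be a $\mathcal K$-measurable set whose probability $p$ is a power of $1/2$ with $p\ge\|\varphi\|$. Then, after enlarging $Y$, there is a function $r(z,y)\in\{0,\sgn\varphi(z)\}$, equal to $0$ for $y\notin A$, such that every character $\chi_T\chi_v$ of $r-\varphi$ satisfies $I\subseteq T\cap Z(v)$ and one of the following:
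\begin{itemize}
\item[\rm(a)] $Z(v)=I$;
\item[\rm(b)] $\widehat\varphi(T)\ne0$ and $v\in\mathcal K\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $m$ such that $2^m\varphi/p$ is integer-valued, and add a summand $\F^m$ to $Y$. Let $U$ be the sum of the new components of $y_\omega$ over $\omega\notin I$, read as an integer from $[0,2^m)$. Put $r=\sgn\varphi(z)$ if $y\in A$ and $U<2^m|\varphi(z)|/p$, and $r=0$ otherwise.

Both $r$ and $\varphi$ change sign with each $z_\omega$, $\omega\in I$, and do not depend on $y_\omega$, $\omega\in I$. Hence $I\subseteq T\cap Z(v)$. The characters that depend on $U$ satisfy (a). The remaining part of $r-\varphi$ is its mean over $U$, namely $\varphi\cdot(1_A/p-1)$, and its characters satisfy (b).
\end{proof}

\begin{lemma}\label{l:bool}
Let $q=2^m\ge2$, let $w\in(0,1)$ be rational, and let $F:\F^N\to\{0,1,\ldots,q\}$. There is a Boolean function of density $\E F/q$ in which every nonconstant character has relative weight
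$$\frac12+\frac w{2(q-1)}\qquad\mbox{or}\qquad(1-w)\lambda,$$
where $\lambda$ is the relative weight of a nonconstant character of $F$.
\end{lemma}

\begin{proof}
Take the labelled cube with $|\Omega|=N$ and $Y=\F^m$, and add extra variables $x'_a$, $a\in Y\setminus\{0\}$. Read $U=\sum_\omega y_\omega+\sum_ax'_aa$ as an integer from $[0,q)$, and let $f=1$ if and only if $U<F(z)$. Apply Proposition~\ref{p:basic}(iii) to the two groups of variables separately, so that the extra variables make up the fraction $w$ of all variables.

A character of $f$ that depends on $U$ involves one half of the first group and the fraction $q/(2(q-1))$ of the second. The other characters sum to the mean of $f$ over $U$, which is $F(z)/q$.
\end{proof}

\subsection{A construction from Hamiltonian cycles}

\begin{lemma}\label{l:gray}
Let $N\ge2$, and let $\kappa\in[0,1)$ be a multiple of $2^{-N}$. On some cube, there is a $\{-1,0,1,2\}$-valued function of mean $\kappa$ and level exactly $1/2+1/(2N)$.
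\end{lemma}

\begin{proof}
Let $|\Omega|=N$, and let $(z^i)$, $i\in\mathbb Z/2^N\mathbb Z$, be a Hamiltonian cycle in $Q_N$. The fractional part $\{i\kappa\}$ is well defined. Let $\varphi_i$ equal $\{i\kappa\}$ at $z^i$, $-\{i\kappa\}$ at $z^{i+1}$, and $0$ elsewhere. The function $\kappa-\sum_i\varphi_i$ takes the value $\kappa-\{i\kappa\}+\{(i-1)\kappa\}\in\{0,1\}$ at $z^i$.

Apply Lemma~\ref{l:round} to $\varphi_i$ with $\mathcal K=\{0\}$, $p=1$, and $I$ consisting of the direction of the edge $z^iz^{i+1}$. Denote the result by $r_i$. At $z=z^i$, only $r_i\in\{0,1\}$ and $r_{i-1}\in\{0,-1\}$ can be nonzero. So,
$$h=\kappa+\sum_i(r_i-\varphi_i)$$
takes values in $\{-1,0,1,2\}$. By (a) and \eqref{eq:wt}, all characters of $h-\kappa$ have relative weight $1/2+1/(2N)$.
\end{proof}

\begin{theorem}\label{th:eq}
Let $B+C=2^k$, $k\ge4$, and $C<B\le3C$. For infinitely many $n$, there is an equitable $2$-partition of $Q_n$ with $c:b=C:B$ and eigenvalue $-n/(4k-5)$.
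\end{theorem}

\begin{proof}
Take $h$ from Lemma~\ref{l:gray} with $N=k-2$ and $\kappa=4C/2^k-1$. Apply Lemma~\ref{l:bool} to $F=h+1$ with $q=4$ and $w=3/(4N+3)$. The resulting density is $C/2^k$, and
$$\frac12+\frac w6=(1-w)\frac{N+1}{2N}=\frac12+\frac1{2(4k-5)}.$$
It remains to use Proposition~\ref{p:basic}(ii),(iii).
\end{proof}

\section{A bound independent of the denominator}\label{s:main}

The aim of this section is to remove the dependence on $N$ from Lemma~\ref{l:gray}.

\begin{proposition}\label{p:int}
There are a positive integer $K$ and a rational $\eta\in(0,1/4]$ such that for every dyadic $\kappa\in[0,1)$, some cube carries an integer-valued function $h$ with $\|h\|\le K$, mean $\kappa$, and level at least $1/2+\eta$.
\end{proposition}

We split the binary digits of $\kappa$ into groups and realize each group as the density of a very sparse set. The indicator of such a set differs from a function of level at least $2/3$ by an exponentially small error. We cut the errors into pieces and remove the pieces by Lemma~\ref{l:round}. The number of pieces is unbounded, so the main task is to choose their sets $A$ with bounded overlap.

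\subsection{Two auxiliary facts}

The first fact is the small-error approximation of a conjunction by a polynomial, see \cite{KLS,BCWZ}. We include the proof.

\begin{lemma}\label{l:appr}
There is $\varepsilon>0$ such that for all large $N$ and every $R\subseteq\F^N$, some dyadic-valued function $g$ of mean $0$ and level at least $2/3$ satisfies $\|1_R-g\|\le|R|\,2^{-8\varepsilon N}$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1/12)$ with $\ent(\lambda)<\sqrt{2\lambda}/4$. Put $a=\lfloor\lambda N\rfloor$, $d=\lfloor N/4\rfloor$, and
$$P(w)=\frac{\mathrm{Ch}_d\big((N-w)/(N-a)\big)}{\mathrm{Ch}_d\big(N/(N-a)\big)}\prod_{j=1}^a\Big(1-\frac wj\Big),$$
where $\mathrm{Ch}_d$ is the Chebyshev polynomial of degree $d$. Then $\deg P\le N/3$, $P(0)=1$, and $P(1)=\dots=P(a)=0$. For $0\le x\le1/2$, we have $\mathrm{Ch}_d(1+x)\ge\frac12(1+\sqrt{2x})^d\ge2^{d\sqrt{2x}-1}$. Hence, for integers $w$ with $a<w\le N$,
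$$|P(w)|\le\binom Na2^{1-d\sqrt{2a/N}}\le2^{-(\sqrt{2\lambda}/4-\ent(\lambda)-o(1))N}.$$
All characters of $(-1)^{\wt(z)}P(\wt(z))$ have weight at least $2N/3$. Replacing their coefficients by close dyadic numbers, we obtain $g$ for $R=\{0\}$. In general, we sum its translates by the elements of $R$.
\end{proof}

The second fact is a variant of the Gilbert--Varshamov argument.

\begin{lemma}\label{l:code}
Let $\Omega$ be partitioned into blocks. Let $\ell$ be an additive function on the unions of blocks that takes a positive integer value on each block. Let $\mathcal Z$ be a nonempty family of such unions, with $\ell(Z)\ge m+\log_2|\mathcal Z|$ for all $Z\in\mathcal Z$. Then there is a code of dimension $m$, with words constant on the blocks, such that
\begin{itemize}
\item[\rm(i)] no nonzero word vanishes on a member of $\mathcal Z$;
\item[\rm(ii)] for every union $I$ of blocks, the words vanishing on $I$ form a subcode of dimension at least $m-\ell(I)$.
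\end{itemize}
\end{lemma}

\begin{proof}
For each block $X$, choose independently a uniformly random linear map $\F^m\to\F^{\ell(X)}$, and embed all these spaces in a common one. Encode a message from $\F^m$ by writing its image at every point of $X$. The probability that some nonzero message gives a word vanishing on some $Z\in\mathcal Z$ is at most $(2^m-1)2^{-m}<1$. So, for some choice, the encoding is injective and (i) holds. Vanishing on $I$ amounts to $\ell(I)$ linear equations, which gives (ii).
\end{proof}

\subsection{An approximate solution}\label{s:appr}

We fix absolute constants in the following order. Decreasing $\varepsilon$, we assume that it is a power of $1/2$ and $\varepsilon\le1/8$. Let $\theta\le1/8$ be a power of $1/2$ with $\ent(2\theta)\le\varepsilon$, and put
$$\zeta=\theta^2/4,\qquad\sigma=\zeta^2/16.$$
Let $L$ be a power of $4$ so large that, with $\delta=\theta/L$,
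\begin{equation}\label{eq:L}
\frac1{\sqrt L}\le\varepsilon,\qquad\frac{\log_2(L+1)}L\le\frac\sigma{2\sqrt L},\qquad\ent(3\delta/2)\le\frac1{4\sqrt L}.
\end{equation}
Finally, let $J\ge L$ be a power of $2$ such that Lemma~\ref{l:appr} holds for all $N\ge J$. By \eqref{eq:L}, $\sqrt L\ge2/\sigma$. Since the constants are powers of $2$, all dimensions and numbers of blocks below are integers.

\begin{lemma}\label{l:chain}
There is a constant $K_0$ with the following property. Let $N_0$ be a positive multiple of $J$, and let $N_s=N_0L^s$. For $s=1,\ldots,S$, let $\kappa_s$ be a multiple of $2^{-(1-\varepsilon)N_s}$ such that $0\le\kappa_s\le2^{-(1-2\varepsilon)N_s}$. Then some cube carries an integer-valued function $h$ with $\|h\|\le K_0$, mean $\sum_s\kappa_s$, and level at least $1/2+\sigma\delta/2$.
\end{lemma}

The proof occupies the rest of this subsection and the next two. Let $\Omega=\{1,\ldots,N_S\}$. For $s=0,\ldots,S$, split $\Omega$ into $N_s$ equal intervals, called \emph{$s$-blocks}. Thus, an $(s-1)$-block consists of $L$ $s$-blocks. Put $D_s=N_s/\sqrt L$.

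\paragraph{Sparse sets.} The unions of $s$-blocks form a binary space under symmetric difference. Let $W_0=\{\emptyset\}$, and let $W_s\supseteq W_{s-1}$ be a maximal subspace of this space whose nonempty members have measure greater than $2\theta$. By maximality, every union of $s$-blocks differs from a member of $W_s$ by a set of measure at most $2\theta$. Hence $|W_s|\ge2^{(1-\varepsilon)N_s}$, and $\kappa_s$ is a multiple of $1/|W_s|$.

The values $\chi_T(z)$, $T\in W_s$, divide $\F^\Omega$ into $|W_s|$ equal classes, and these partitions refine each other as $s$ grows. Since $\sum_s\kappa_s<1$, we can successively choose pairwise disjoint sets $R_1,\ldots,R_S$ such that $R_s$ has density $\kappa_s$ and is a union of classes of the $s$-th partition.

The indicator of $R_s$ depends only on the sums of $z$ over the $s$-blocks. As a subset of the corresponding $N_s$-cube, $R_s$ has at most $2^{2\varepsilon N_s}$ points. Applying Lemma~\ref{l:appr} in that cube, we get
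\begin{equation}\label{eq:dec}
1_{R_s}=\kappa_s+g_s+\psi_s,\qquad\|\psi_s\|\le2^{1-6\varepsilon N_s},
\end{equation}
where $g_s$ has mean $0$ and level at least $2/3$. The error $\psi_s$ is dyadic-valued. For each of its characters $\chi_T$, the set $T$ is a union of $s$-blocks that either is a nonempty member of $W_s$ or has measure at least $2/3$. In both cases, $\mu(T)>2\theta$.

\paragraph{Types.} Given a union $T$ of $s$-blocks, call an $(s-1)$-block \emph{heavy} if $T$ occupies at least the fraction $\theta$ of it, and \emph{light} otherwise. Assume that there are at least $\theta N_{s-1}$ heavy blocks; this holds whenever $\mu(T)>2\theta$. Let $H$ be the union of the first $\theta N_{s-1}$ of them. From each block of $H$, take the first $s$-block contained in $T$, and let $I$ be the union of these $s$-blocks.

We call $\alpha=(s,H,I)$ the \emph{type} of $T$ and $s$ the \emph{depth} of $\alpha$, and we write $H_\alpha=H$, $I_\alpha=I$. So,
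$$\mu(H_\alpha)=\theta,\qquad\mu(I_\alpha)=\delta,\qquad I_\alpha\subseteq T\cap H_\alpha .$$
By \eqref{eq:L}, the number of types of depth $s$ is at most
\begin{equation}\label{eq:num}
(L+1)^{N_s/L}\le2^{\sigma D_s/2}.
\end{equation}
Let $\varphi_\alpha$ be the part of the expansion of $\psi_s$ formed by the $\chi_T$ with $T$ of type $\alpha$. It is dyadic-valued, and $\psi_s$ is the sum of the $\varphi_\alpha$ over the types of depth $s$.

\begin{lemma}\label{l:small}
If $\alpha$ has depth $s$, then $\|\varphi_\alpha\|\le2^{-2D_s}$.
\end{lemma}

\begin{proof}
Having type $\alpha$ is a conjunction of conditions on $T$, one for each $(s-1)$-block. Each condition is either empty, or says that the block is light, or says that it is heavy and prescribes the first $s$-block of $T$ in it. We estimate the norms, with respect to $\|\cdot\|$, of the corresponding Fourier projections.

Prescribing which of some given $s$-blocks lie in $T$ is a signed averaging and has norm at most $1$. There are at most $2^{\ent(\theta)L}\le2^{\varepsilon L}$ light patterns in a block, so a condition of the second kind has norm at most $2^{\varepsilon L}$. For the third kind, we prescribe the first $s$-block and subtract the light patterns, which gives norm at most $1+2^{\varepsilon L}$. The product of all the norms is at most $2^{(1+\varepsilon L)N_s/L}\le2^{2\varepsilon N_s}$. By \eqref{eq:dec} and \eqref{eq:L},
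$$\|\varphi_\alpha\|\le2^{1-4\varepsilon N_s}\le2^{-2\varepsilon N_s}\le2^{-2D_s}.\qedhere$$
\end{proof}

\subsection{Types of different depths}

We say that a type $\alpha$ \emph{yields} to a type $\beta$ of greater depth if
\begin{equation}\label{eq:yield}
\mu(I_\alpha\cap H_\beta)\ge\zeta\delta\qquad\mbox{and}\qquad\mu(T\cap I_\beta)\ge\zeta\delta\ \mbox{ for every $T$ of type $\alpha$}.
\end{equation}
For such pairs, we will make the roundings disjoint. The next lemma, proved by an energy-increment argument, shows that there are enough of them.

\begin{lemma}\label{l:clique}
There is a constant $K_1$ such that among any more than $K_1$ types of pairwise different depths, one yields to another.
\end{lemma}

\begin{proof}
Put $\xi=\zeta\delta$. For a type $\beta$, let $p_s$ be the function on $\Omega$ obtained by averaging $1_{H_\beta}$ over the $s$-blocks. The differences $p_s-p_{s-1}$ are orthogonal in $L^2(\mu)$, and their squared norms sum to at most $1$. So, at most $\xi^{-2}$ depths $s$ satisfy $\|p_s-p_{s-1}\|_2>\xi$. Call these depths \emph{exceptional} for $\beta$.

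Let $\beta$ have depth $s'$, let $\alpha$ have a non-exceptional depth $s<s'$, and let $\mu(H_\alpha\cap H_\beta)\ge\theta^2/2$. We claim that $\alpha$ yields to $\beta$. If a union $X$ of $s$-blocks occupies at least the fraction $\lambda$ of every $(s-1)$-block of $H_\alpha$, then
$$\mu(X\cap H_\beta)=\int_Xp_s\,d\mu\ge\int_Xp_{s-1}\,d\mu-\xi\ge\lambda\theta^2/2-\xi .$$
For $X=I_\alpha$ and $\lambda=1/L$, this is $\theta\delta/2-\zeta\delta\ge\zeta\delta$. For $X=T$ of type $\alpha$ and $\lambda=\theta$, it is $2\zeta\theta-\zeta\delta\ge\zeta\theta$. Since $T$ is a union of $(s'-1)$-blocks, we get $\mu(T\cap I_\beta)=\mu(T\cap H_\beta)/L\ge\zeta\delta$. The claim is proved.

Now consider $m$ types of different depths, none yielding to another. By the claim, $\mu(H_\alpha\cap H_\beta)<\theta^2/2$ for all but at most $m\xi^{-2}$ unordered pairs of distinct types. Therefore,
$$m^2\theta^2\le\int\Big(\sum_\alpha1_{H_\alpha}\Big)^2d\mu\le m+2m\xi^{-2}+m^2\theta^2/2,$$
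and $m\le K_1:=2\theta^{-2}(1+2\xi^{-2})$.
\end{proof}

\subsection{Rounding with bounded overlap}

\begin{lemma}\label{l:terr}
For all types $\alpha$, one can choose codes $\mathcal K_\alpha$ and $\mathcal K_\alpha$-measurable sets $A_\alpha$ such that
\begin{itemize}
\item[\rm(i)] the probability of $A_\alpha$ is a power of $1/2$ and is at least $2^{-2D_s}$, where $s$ is the depth of $\alpha$;
\item[\rm(ii)] every nonzero $v\in\mathcal K_\alpha$ satisfies
\begin{equation}\label{eq:good}
I_\alpha\subseteq Z(v)\quad\mbox{and}\quad\mu(Z(v)\setminus T)\le(1-\sigma)\delta\ \mbox{ for every $T$ of type $\alpha$};
\end{equation}
\item[\rm(iii)] every $y$ lies in at most $10K_1$ of the sets $A_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $A_\alpha$ will be the intersection of three sets. The first limits the overlap within one depth, and the other two separate different depths.

\emph{Step 1: a common code for each depth $s$.} Apply Lemma~\ref{l:code} to the $s$-blocks with $\ell(Z)=D_s\mu(Z)/\delta$, $m=5D_s/4$, and $\mathcal Z$ consisting of the unions of measure $3\delta/2$. This is allowed because $\log_2|\mathcal Z|\le D_s/4$ by \eqref{eq:L}. The nonzero words of the resulting code $\mathcal C_s$ satisfy $\mu(Z(v))<3\delta/2$.

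For each $\alpha$ of depth $s$, take a subcode $\mathcal C_\alpha\subseteq\mathcal C_s$ of dimension $D_s/4$ vanishing on $I_\alpha$. Its nonzero words have $\mu(Z(v)\setminus I_\alpha)<\delta/2$, so they satisfy \eqref{eq:good}. Let $A'_\alpha$ be the set of $y$ with a prescribed $\mathcal C_\alpha$-syndrome, where the prescribed syndromes are chosen independently and uniformly.

The $\mathcal C_s$-syndrome of $y$ determines which of the sets $A'_\alpha$ of depth $s$ contain $y$. By \eqref{eq:num}, there are at most $2^{D_s/8}$ such sets. So, the probability that eleven of them have a common point is at most
$$2^{5D_s/4}\cdot2^{11D_s/8}\cdot2^{-11D_s/4}<1.$$
We fix a choice for which every $y$ lies in at most ten sets $A'_\alpha$ of each depth.

\emph{Step 2: a separate code for each type $\beta$.} Let $\beta$ have depth $s'$. For a union $Z$ of $(s'-1)$-blocks, put
$$w_\beta(Z)=\mu(Z)-\frac\zeta4\,\mu(Z\cap H_\beta).$$
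Apply Lemma~\ref{l:code} to the $(s'-1)$-blocks with $\ell=D_{s'}w_\beta/\delta$, $m=(1-2\sigma)D_{s'}$, and $\mathcal Z=\{Z:w_\beta(Z)\ge(1-\sigma)\delta\}$. This is allowed because $\log_2|\mathcal Z|\le N_{s'}/L\le\sigma D_{s'}$. In every word, replace the entries on $I_\beta$ by zeros, and denote the resulting code by $\mathcal F_\beta$. No $(s'-1)$-block lies inside $I_\beta$, so the dimension is unchanged. For every nonzero $v\in\mathcal F_\beta$, we have
\begin{equation}\label{eq:Z}
Z(v)=I_\beta\cup Z',\qquad w_\beta(Z')<(1-\sigma)\delta,
\end{equation}
where $Z'$ is a union of $(s'-1)$-blocks. If $T$ has type $\beta$, then all blocks of $H_\beta$ are heavy, and
$$\mu(Z(v)\setminus T)\le\mu(Z')-\theta\mu(Z'\cap H_\beta)\le w_\beta(Z').$$
Thus, $v$ satisfies \eqref{eq:good} for the type $\beta$. Let $A''_\beta$ be the set of $y$ with zero $\mathcal F_\beta$-syndrome.

\emph{Step 3: avoiding the deeper types.} Let $\alpha$ yield to a type $\beta$ of depth $s'$. Then $I_\alpha$ is a union of $(s'-1)$-blocks, and by \eqref{eq:yield},
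$$(1-\zeta/4)\delta\le w_\beta(I_\alpha)\le(1-\zeta^2/4)\delta=(1-4\sigma)\delta .$$
So, the subcode $\mathcal F_{\beta\alpha}\subseteq\mathcal F_\beta$ of words vanishing on $I_\alpha$ has dimension at least $2\sigma D_{s'}$. For a nonzero word $v$ of this subcode, the set $Z'$ in \eqref{eq:Z} contains $I_\alpha$. Since $\mu\le2w_\beta$, we have
$$\mu(Z'\setminus I_\alpha)\le2\big(w_\beta(Z')-w_\beta(I_\alpha)\big)\le\zeta\delta/2.$$
For $T$ of type $\alpha$, the second condition in \eqref{eq:yield} now gives
$$\mu(Z(v)\setminus T)\le\mu(I_\beta\setminus T)+\mu(Z'\setminus I_\alpha)\le(1-\zeta)\delta+\zeta\delta/2\le(1-\sigma)\delta .$$
Thus, $v$ satisfies \eqref{eq:good} for the type $\alpha$ as well.

Fix $\alpha$, and let $\beta$ run over the types to which $\alpha$ yields. By \eqref{eq:num} and the inequality $\sigma D_{s'}\ge N_{s'-1}\ge2s'$, the probability that some $\mathcal F_{\beta\alpha}$-syndrome is zero is at most
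$$\sum_{s'\ge1}2^{\sigma D_{s'}/2}\,2^{-2\sigma D_{s'}}<\frac12 .$$
Hence there is a $\big(\sum_\beta\mathcal F_{\beta\alpha}\big)$-measurable set $A'''_\alpha$ of probability exactly $1/2$ on which all these syndromes are nonzero. If $\alpha$ yields to no type, let $A'''_\alpha$ be the whole space. By construction, $A'''_\alpha\cap A''_\beta=\emptyset$ whenever $\alpha$ yields to $\beta$.

\emph{Step 4: the intersection.} Put
$$\mathcal K_\alpha=\mathcal C_\alpha+\mathcal F_\alpha+\sum_\beta\mathcal F_{\beta\alpha},\qquad A_\alpha=A'_\alpha\cap A''_\alpha\cap A'''_\alpha .$$
The summands of $\mathcal K_\alpha$ lie in separately constructed codes. So, the three sets are independent, and the probability of $A_\alpha$ is a power of $1/2$ not less than $2^{-D_s/4-D_s-1}\ge2^{-2D_s}$. This proves (i).

The nonzero words of each summand satisfy \eqref{eq:good}, so (ii) follows from \eqref{eq:cap}.

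Among the types $\alpha$ with $y\in A_\alpha$, none yields to another. By Lemma~\ref{l:clique}, they have at most $K_1$ different depths, and by Step~1, each depth occurs at most ten times. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chain}]
By Lemmas~\ref{l:small} and~\ref{l:terr}, we can apply Lemma~\ref{l:round} to $\varphi_\alpha$, $I_\alpha$, $\mathcal K_\alpha$, $A_\alpha$. Denote the result by $r_\alpha$, and put
$$h=\sum_s1_{R_s}-\sum_\alpha r_\alpha .$$
This function is integer-valued. The sets $R_s$ are disjoint, so $\|h\|\le K_0:=1+10K_1$ by Lemma~\ref{l:terr}(iii). By \eqref{eq:dec},
$$h=\sum_s\kappa_s+\sum_sg_s-\sum_\alpha(r_\alpha-\varphi_\alpha).$$
The characters of $g_s$ have relative weight at least $2/3$. A character $\chi_T\chi_v$ of $r_\alpha-\varphi_\alpha$ has $\mu(Z(v)\cap T)\ge\delta$. Moreover, $\mu(Z(v)\setminus T)$ is $0$ in case (a) of Lemma~\ref{l:round}, and at most $(1-\sigma)\delta$ in case (b), by \eqref{eq:good}. By \eqref{eq:wt}, its relative weight is at least $1/2+\sigma\delta/2$. So, $h$ has the required mean and level.
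\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{p:int}]
Consider the numbers $N=\nu JL^s$ with integers $s\ge1$ and $J\le\nu<JL$. The smallest of them is $k_0=J^2L$, and the ratio of two consecutive ones is at most $1+1/J\le1+\varepsilon$. Hence the intervals $\big((1-2\varepsilon)N,(1-\varepsilon)N\big]$ cover all integers greater than $k_0$.

Assign each term $2^{-i}$, $i>k_0$, of the finite binary expansion of $\kappa$ to one pair $(\nu,s)$ whose interval contains $i$. Let $\kappa_{\nu,s}$ be the sum of the terms assigned to $(\nu,s)$. For a fixed $\nu$, these numbers satisfy the hypothesis of Lemma~\ref{l:chain} with $N_0=\nu J$. This gives fewer than $JL$ functions. The sum of the terms with $i\le k_0$ is the mean of one more function, given by Lemma~\ref{l:gray} with $N=k_0$.

Transfer all these functions to a common cube and add them. The sum has the required properties with $K=2+JLK_0$ and $\eta=\min\{\sigma\delta/2,\,1/(2k_0)\}$.
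\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $q$ be the power of $2$ such that $K\le q\rho<2K$. Take $h$ from Proposition~\ref{p:int} with $\kappa=\{q\rho\}$, and put $F=\lfloor q\rho\rfloor+h$. Then $\E F=q\rho$ and $0\le F\le2q\rho\le q$. Lemma~\ref{l:bool} with $w=\eta$ gives a Boolean function of density $\rho$ and level at least
$$\min\Big\{\frac12+\frac\eta{2(q-1)},\ (1-\eta)\Big(\frac12+\eta\Big)\Big\}\ge\frac12+\frac{\eta\rho}{4K}.$$
Let it have $n_1$ variables. For any $n\ge n_1$, apply Proposition~\ref{p:basic}(iii) with $m=\lfloor n/n_1\rfloor$ and add fewer than $n_1$ inessential variables. The resulting order of correlation immunity is at least $\big(1/2+\eta\rho/(4K)\big)(n-n_1)-1$. This proves the theorem with $\gamma=\eta/(8K)$.
\end{proof}

\section{Discussion}\label{s:disc}

The statement one would most like to have is the list of all proportions that occur for $t=2n/3-1$, and we have not obtained it. The first open quotient matrices are still $[[1,23],[9,15]]$, $[[3,21],[11,13]]$, and $[[7,17],[15,9]]$.

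Corollary~\ref{c:four} shows that the first of them would need a new kind of construction. The density of ones in a face of dimension $n/3$ is $\rho\pm\widehat f(u)$, where $u$ indicates the fixed coordinates. For $1/4<\rho<1/3$, we have $\rho(4\rho-1)/4<(1/2-\rho)^2$, so every such face has fewer ones than zeros. In contrast, the construction of \cite{FDF12} rests on faces of dimension $n/3$ in which ones and zeros alternate.

Two questions concern smaller orders. The functions from Theorem~\ref{th:main} need not correspond to equitable partitions; can $4k-5$ in Theorem~\ref{th:eq} be replaced by a bounded quantity? Also, what is the supremum of the $\lambda$ such that every dyadic density from $[1/4,1/2)$ occurs with correlation immunity $\lambda n$? By Theorem~\ref{th:main} and \cite{FDFb}, it is greater than $1/2$ and at most $2/3$.

\begin{thebibliography}{99}
\bibitem{BKMTV} E.~A. Bespalov, D.~S. Krotov, A.~A. Matiushev, A.~A. Taranenko, and K.~V. Vorob'ev. Perfect $2$-colorings of Hamming graphs. arXiv:1911.13151.
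\bibitem{Bie} J.~Bierbrauer. Bounds on orthogonal arrays and resilient functions. \emph{J. Comb. Des.}, 3:179--183, 1995.
\bibitem{BCWZ} H.~Buhrman, R.~Cleve, R.~de Wolf, and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. In \emph{Proc. 40th FOCS}, 358--368, 1999.
\bibitem{FDFb} D.~G. Fon-Der-Flaass. A bound on correlation immunity. \emph{Sib. Elektron. Mat. Izv.}, 4:133--135, 2007.
\bibitem{FDFp} D.~G. Fon-Der-Flaass. Perfect $2$-colorings of a hypercube. \emph{Sib. Math. J.}, 48(4):740--745, 2007.
\bibitem{FDF12} D.~G. Fon-Der-Flaass. Perfect colorings of the $12$-cube that attain the bound on correlation immunity. \emph{Sib. Elektron. Mat. Izv.}, 4:292--295, 2007. English translation: arXiv:1403.8091.
\bibitem{Fri} J.~Friedman. On the bit extraction problem. In \emph{Proc. 33rd FOCS}, 314--319, 1992.
\bibitem{KLS} J.~Kahn, N.~Linial, and A.~Samorodnitsky. Inclusion-exclusion: exact and approximate. \emph{Combinatorica}, 16:465--477, 1996.
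\bibitem{KroI} D.~S. Krotov. On calculation of the interweight distribution of an equitable partition. \emph{J. Algebr. Comb.}, 40:373--386, 2014.
\bibitem{Kro12} D.~S. Krotov. Equitable $[[2,10],[6,6]]$-partitions of the $12$-cube. arXiv:2012.00038.
\bibitem{KV} D.~S. Krotov and K.~V. Vorob'ev. On unbalanced Boolean functions with best correlation immunity. \emph{Electron. J. Comb.}, 27(1):\#P1.45, 2020.
\bibitem{Pot} V.~N. Potapov. Perfect combinatorial structures in coding theory and cryptography. arXiv:2609.09225.
\bibitem{VF} K.~V. Vorob'ev and D.~G. Fon-Der-Flaass. On perfect $2$-colorings of the hypercube. \emph{Sib. Elektron. Mat. Izv.}, 7:65--75, 2010.
\bibitem{XM} G.-Z. Xiao and J.~L. Massey. A spectral characterization of correlation-immune combining functions. \emph{IEEE Trans. Inf. Theory}, 34(3):569--571, 1988.
\end{thebibliography}

\end{document}
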